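\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\cha}{\mathrm{Ch}^{\ge 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pe}{\hat{p}}
\newcommand{\weq}{\overset{\sim}{\longrightarrow}}
\newcommand{\lweq}{\overset{\sim}{\longleftarrow}}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\ass}{Rings}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{lemm}[them]{Lemma}
\newtheorem{propo}[them]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{rema}[them]{Remark}
\newtheorem{nota}[them]{Notation}

\begin{document}

\title[Dold-Kan for rings by subdivision]{The Dold-Kan correspondence for rings: a proof by edgewise subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castiglioni and Corti\~nas proved that the Dold-Kan functor $K$ induces an equivalence between the homotopy categories of cochain $DG$-rings and of cosimplicial rings. We give a short proof which uses no model categories. The inverse is the normalization functor $N$ with the cup product: $NK$ is isomorphic to the identity, and every cosimplicial ring $R$ is joined to $KNR$ by two natural weak equivalences
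\[
R\weq ER\lweq KNR,
\]
where $E^nR$ is the group $R^{2n+1}$ with a suitable product. We also give a direct proof of their stronger theorem that a certain functor $Q$, weakly equivalent to $K$, is the left adjoint of a Quillen equivalence.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Dold and Kan, cosimplicial abelian groups and nonnegatively graded cochain complexes are related by inverse equivalences
\[
N:\Ab^\Delta\leftrightarrows\cha:K.
\]
Each of these functors takes rings to rings. For $N$ one uses the cup product, and for $K$ the product which
\[
K^nA=\bigoplus_{r}A^r\otimes\Lambda^r\Z^n
\]
inherits from $A\otimes\Lambda\Z^n$. The resulting functor $K:DGR^*\to\ass^\Delta$ is no longer an equivalence. Nevertheless, Castiglioni and Corti\~nas showed (\cite{cc}, 9.8) that its derived functor
\begin{equation}\label{equi}
\mathbb{L}K:\ho DGR^*\longrightarrow\ho\ass^\Delta
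\end{equation}
is one. They replaced exterior by tensor powers to obtain a second functor $Q$, and deduced \eqref{equi} from the stronger statement that $Q$ is the left adjoint of a Quillen equivalence (\cite{cc}, 9.6). In this paper we give new proofs of both results.

Our proof that \eqref{equi} is an equivalence (Theorem \ref{main1}) runs as follows. A short computation gives an isomorphism of $DG$-rings $NKA\cong A$. In the other order, $KNR$ is the cosimplicial group $R$ with a second product, and the problem is to compare the two products. Consider the bicosimplicial ring $R^{p+q+1}$, and pass to the second product with respect to the variable $q$ alone. This has no effect on rings which are constant in $q$. Hence the result receives ring homomorphisms both from $R^p$ with the old product and from $R^q$ with the new one. Setting $p=q$ we get homomorphisms of cosimplicial rings
\begin{equation}\label{zigzag}
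R\longrightarrow ER\longleftarrow KNR.
\end{equation}
Additively these are the two standard maps from $R$ to its edgewise subdivision, so they are weak equivalences.

For the Quillen equivalence (Theorem \ref{main2}) we observe that $Q$ carries an obvious resolution of the complex $\Z[0]$ to a projective resolution of the constant cosimplicial group $\Z$. The right adjoint $P$ of $Q$ is $\hom$ out of this resolution. Thus $P$ is exact and computes cohomotopy, and the rest is formal.

The proof in \cite{cc} compares $Q$ with $K$ by means of complexes of surjections, finds the right adjoint by an adjoint functor argument, and concludes by solving lifting problems for a cofibrant replacement. The analogue for simplicial rings is due to Schwede and Shipley. They derive it from a general theorem on monoidal model categories (\cite{ss}, 3.12), which is proved by induction over the cells of a cofibrant monoid. The arguments below involve no free rings, colimits of rings or cofibrant replacements. They rest on the additive Dold-Kan theorem and on the comparison theorem for projective resolutions.

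Several ingredients are borrowed. The formulas for $K$, for $Q$ and for their products come from \cite{cc}, as do the statements of Propositions \ref{monoidal} and \ref{qk}, which we prove anew. Lemma \ref{nk} is the cosimplicial counterpart of \cite{ss}, 2.13. The object $R^{p+q+1}$ is Illusie's total d\'ecalage (\cite{ill}; see also \cite{ste}), and its diagonal is the edgewise subdivision of \cite{bhm}, whose homotopy invariance is well known. D\'ecalage is also used in \cite{hor}, where the cobar constructions for the two tensor products are compared. What seems to be new here is the ring $ER$ with the maps \eqref{zigzag}, and the use of projective resolutions to handle $P$.

Section \ref{linear} fixes notation and treats the subdivision of cosimplicial groups. In Section \ref{secK} we compute $NK$, and in Section \ref{secE} we construct $E$ and prove that \eqref{equi} is an equivalence. The last two sections are needed only for the Quillen equivalence: Section \ref{secQ} concerns the functor $Q$, and Section \ref{secP} its right adjoint.

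\section{Cosimplicial abelian groups and their subdivision}\label{linear}

Rings are associative and unital, and $DG$-rings are cochain $DG$-rings in nonnegative degrees. We write $\partial_i$ and $\mu_j$ for cofaces and codegeneracies. If $C\in\Ab^\Delta$, then $NC$ is the subcomplex $N^nC=\bigcap_j\ker\mu_j$ of $(C,\partial=\sum(-1)^i\partial_i)$. We use the Dold-Kan theorem in the following form (\cite{we}, 8.3.8 and 8.4): the functor $N:\Ab^\Delta\to\cha$ is an equivalence, and $NC$ has the same cohomology $\pi^*C$ as $(C,\partial)$. A map of complexes or of $DG$-rings is a {\it weak equivalence} if it is bijective on $H^*$, and a map of cosimplicial groups or rings is one if it is bijective on $\pi^*$. The symbol $\ho$ denotes localization at the weak equivalences.

Let $F_n\in\Ab^\Delta$ be the free abelian group on $\hom_\Delta([n],-)$. By Yoneda's lemma $\hom(F_n,C)=C^n$, so $F_n$ is projective. As $n$ varies we obtain a chain complex $F_*$ in $\Ab^\Delta$, whose value at $[m]$ is the chain complex of the simplex $\Delta[m]$. Thus $F_*$ is a projective resolution of the constant cosimplicial group $\Z$, and $\hom(F_*,C)=(C,\partial)$. Let $L_*$ be any other projective resolution of $\Z$. By the comparison theorem (\cite{we}, 2.2.6), there are augmentation preserving chain maps in both directions between $L_*$ and $F_*$, and every such map is a homotopy equivalence. In particular, naturally in $C$,
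\begin{equation}\label{ext}
H^*\hom(L_*,C)\cong\pi^*C.
\end{equation}

Write $[p]*[q]=[p+q+1]$ for the ordered set obtained by placing $[q]$ after $[p]$. This is a functor of both variables, and there are natural inclusions
\begin{equation}\label{incl}
[p]\overset{\lambda}{\longrightarrow}[p]*[q]\overset{\rho}{\longleftarrow}[q].
\end{equation}
The {\it edgewise subdivision} of $C$ is the cosimplicial group $\sd C:[n]\mapsto C([n]*[n])$.

\begin{lemm}\label{subdiv}
For every $C\in\Ab^\Delta$, the maps $\lambda,\rho:C\to\sd C$ are weak equivalences.
\end{lemm}

\begin{proof}
Let $X[m]$ be the simplicial set $[n]\mapsto\hom_\Delta([n]*[n],[m])$. Its $n$-simplices are the pairs $(a,b)$ of monotone maps $[n]\to[m]$ with $a(n)\le b(0)$. For a monotone map $t:[n]\to\{0,1\}$, let $ta$ be the pointwise product. The homotopies $X[m]\times\Delta[1]\to X[m]$ given by
\[
(a,b,t)\mapsto(ta,b)\qquad\text{and}\qquad(a,b,t)\mapsto(0,tb)
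\]
join the map $(a,b)\mapsto(0,b)$ to the identity and to a constant map, respectively. So $X[m]$ is contractible. Therefore the chain complexes of the $X[m]$, for varying $m$, form a resolution $L_*$ of $\Z$ in $\Ab^\Delta$. It is projective, because $L_n=F_{2n+1}$. The two projections $X[m]\to\Delta[m]$ induce augmentation preserving maps $L_*\to F_*$, which must then be homotopy equivalences. On applying $\hom(-,C)$ they become $\lambda,\rho:(C,\partial)\to(\sd C,\partial)$.
\end{proof}

\section{The functor $K$ and the cup product}\label{secK}

The group $F_0^n$ has a basis $e_0,\dots,e_n$, on which $\alpha:[n]\to[m]$ acts by $\alpha e_i=e_{\alpha(i)}$. Let $V=\ker(F_0\to\Z)$ and $v_i=e_i-e_0$. Then $v_0=0$, and $V^n$ is free on $v_1,\dots,v_n$. For graded groups $A$ and $B$ put $A\boxtimes B=\bigoplus_rA^r\otimes B^r$. As in \cite{cc}, we define $KA$ for $A\in\cha$ by
\begin{equation}\label{action}
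K^nA=A\boxtimes\Lambda V^n,\qquad
\alpha(a\otimes x)=a\otimes\alpha x+da\otimes v_{\alpha(0)}\,\alpha x,
\end{equation}
where juxtaposition is the product of the exterior algebra. This is a cosimplicial group, since $d^2=0$ and $v_{\beta\alpha(0)}=v_{\beta(0)}+\beta v_{\alpha(0)}$. If $A$ is a $DG$-ring, set
\begin{equation}\label{prodK}
(a\otimes x)(b\otimes y)=ab\otimes xy.
\end{equation}
The Leibniz rule, together with the relations $xv=(-1)^{|x|}vx$ and $v^2=0$ for $v\in V^m$, shows that the maps \eqref{action} are multiplicative. This defines $K:DGR^*\to\ass^\Delta$.

In the other direction, the normalization of a cosimplicial ring $R$ is a $DG$-ring under the usual Alexander-Whitney cup product
\[
x\cup y=f(x)\,g(y)\qquad(x\in N^pR,\ y\in N^qR).
\]
Here $f:[p]\to[p+q]$ and $g:[q]\to[p+q]$ are given by $f(i)=i$ and $g(i)=p+i$.

\begin{lemm}\label{nk}
There is a natural isomorphism of complexes $A\cong NKA$, equal to the identity in degree $0$. If $A$ is a $DG$-ring, it is an isomorphism of $DG$-rings.
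\end{lemm}

\begin{proof}
We use the basis $u_i=e_i-e_{i-1}$ $(1\le i\le n)$ of $V^n$, and put $\omega_n=u_1\cdots u_n$. The codegeneracy $\mu_j$ fixes $0$, so it acts on $K^nA$ as $1\otimes\mu_j$. It kills $u_{j+1}$ and maps the other $u_i$ bijectively onto the basis of $V^{n-1}$. Its kernel is therefore the sum of those summands $A^r\otimes u_{i_1}\cdots u_{i_r}$ in which $u_{j+1}$ occurs. Hence $N^nKA=A^n\otimes\omega_n$, and we send $a\in A^n$ to $a\otimes\omega_n$.

To compute an element known to lie in $N^nKA$, we may discard all terms outside $A^n\otimes\Lambda^nV^n$. As $\partial_0$ is the only coface which moves $0$, we find
\[
\partial(a\otimes\omega_n)=da\otimes v_1\,\partial_0\omega_n=da\otimes\omega_{n+1}.
\]
Likewise $(a\otimes\omega_p)\cup(b\otimes\omega_q)=ab\otimes f(\omega_p)g(\omega_q)=ab\otimes\omega_{p+q}$.
\end{proof}

\section{Equivalence of the homotopy categories}\label{secE}

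Since $N:\Ab^\Delta\to\cha$ is fully faithful, the isomorphism $NKNC\cong NC$ of Lemma \ref{nk} comes from a natural isomorphism of cosimplicial groups $KNC\cong C$, which is the identity on $C^0$. If $R$ is a cosimplicial ring, we use it to transport the ring structure of $KNR$ to the cosimplicial group $R$, and call the result $R^\sharp$. We need only two properties of this construction.

\smallskip
\noindent(a) {\it A homomorphism of cosimplicial rings $R\to S$ is also a homomorphism $R^\sharp\to S^\sharp$.} This holds by naturality.

\smallskip
\noindent(b) {\it If $R$ is constant, then $R^\sharp=R$.} Indeed the two ring structures agree on $R^0$, and a structure map $R^0\to R^n$ is a bijective homomorphism for both.

\begin{propo}\label{E}
There are a functor $E:\ass^\Delta\to\ass^\Delta$ and natural weak equivalences of cosimplicial rings
\[
R\weq ER\lweq R^\sharp\cong KNR.
\]
\end{propo}

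\begin{proof}
For each $p\ge0$ consider the cosimplicial ring $R_p:[q]\mapsto R([p]*[q])$, and put
\[
E^{p,q}=\bigl((R_p)^\sharp\bigr)^q.
\]
As a bicosimplicial group this is $R([p]*[q])$. The operators in the variable $q$ are ring homomorphisms by construction. So are those in the variable $p$, by (a) applied to the maps $R_p\to R_{p'}$. Hence $ER:[n]\mapsto E^{n,n}$ is a cosimplicial ring with underlying cosimplicial group $\sd R$. It is functorial in $R$, again by (a).

Now fix $p$, and regard the ring $R^p$ as a constant cosimplicial ring. The inclusions \eqref{incl} give homomorphisms of cosimplicial rings $\lambda:R^p\to R_p$ and $\rho:R\to R_p$. By (a) and (b), the maps
\[
R^p\overset{\lambda}{\longrightarrow}E^{p,q}\overset{\rho}{\longleftarrow}(R^\sharp)^q
\]
are ring homomorphisms. Taking $p=q$, we see that $\lambda:R\to ER$ and $\rho:R^\sharp\to ER$ are homomorphisms of cosimplicial rings. They are weak equivalences by Lemma \ref{subdiv}.
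\end{proof}

\begin{them}\label{main1}
The functors $K:DGR^*\to\ass^\Delta$ and $N:\ass^\Delta\to DGR^*$ preserve weak equivalences and induce mutually inverse equivalences between $\ho DGR^*$ and $\ho\ass^\Delta$. In particular $\mathbb{L}K$ is an equivalence.
\end{them}

\begin{proof}
We have $H^*NR=\pi^*R$ and, by Lemma \ref{nk}, $\pi^*KA\cong H^*A$. So both functors preserve weak equivalences and pass to the localizations, and the functor induced by $K$ is $\mathbb{L}K$. The two composites are isomorphic to the identity functors by Lemma \ref{nk} and Proposition \ref{E}.
\end{proof}

\begin{rema}
The argument applies equally to simplicial rings and chain $DG$-rings. There $N$ carries the shuffle product, its additive inverse $\Gamma$ carries the Alexander-Whitney product, and $N\Gamma\cong1$ on $DG$-rings (\cite{ss}, 2.13). Properties (a) and (b) hold for $R^\sharp\cong\Gamma NR$, for the same reasons. To obtain Lemma \ref{subdiv} for a simplicial group $C$, replace $\hom(-,C)$ in its proof by the tensor product with $C$ over $\Delta$. One gets natural weak equivalences $R\leftarrow ER\to\Gamma NR$, and with them the equivalence of homotopy categories of rings found in \cite{ss}.
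\end{rema}

\section{The functor $Q$ and its comparison with $K$}\label{secQ}

Let $TV$ be the tensor algebra of $V$. For $A\in\cha$ put $Q^nA=A\boxtimes TV^n$, and let $\Delta$ act by the formula in \eqref{action}, with the product now taken in $TV$. The projection $TV\to\Lambda V$ induces a natural cosimplicial map
\[
\pe:QA\to KA.
\]
Both $Q$ and $K$, as functors $\cha\to\Ab^\Delta$, preserve colimits. They are exact, because $TV^n$ and $\Lambda V^n$ are free abelian groups.

\begin{nota}
For an abelian group $M$, we write $M[m]$ for $M$ placed in degree $m$, and $D_mM$ for the complex $M\overset{1}{\to}M$ in degrees $m$ and $m+1$. We put $D_m=D_m\Z$. Note that $Q\Z[0]$ is the constant cosimplicial group $\Z$.
\end{nota}

Let $\theta$ be the graded derivation of degree $1$ of $TV^n$ with $\theta v_i=v_i^2$. Its square is a derivation which kills each $v_i$, so $\theta^2=0$. For $A,B\in\cha$, abbreviate $a\otimes b\in A\otimes B$ to $ab$, and define $\upsilon:Q^nA\otimes Q^nB\to Q^n(A\otimes B)$ by
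\begin{equation}\label{ups}
\upsilon\bigl((a\otimes x)\otimes(b\otimes y)\bigr)=ab\otimes xy+(-1)^{|x|}a\,db\otimes\theta(x)y.
\end{equation}

\begin{propo}\label{monoidal}
The map $\upsilon:QA\otimes QB\to Q(A\otimes B)$ is a natural isomorphism of cosimplicial groups, and it is associative and unital.
\end{propo}

\begin{proof}
Write $\upsilon=\upsilon_0+\upsilon_1$, according to the two terms of \eqref{ups}. Then $\upsilon_0$ is bijective, and $\upsilon_0^{-1}\upsilon_1$ has square zero because it applies $d$ to the factor $B$. So $\upsilon$ is bijective.

For the remaining assertions we embed $QA$ in a larger group, where the correction terms of \eqref{action} and \eqref{ups} disappear. Consider the graded cosimplicial ring
\[
W^n=\Z\langle e_0,\dots,e_n\rangle/(e_0^2,\dots,e_n^2).
\]
(The exterior algebra on the $e_i$ plays a similar role for $K$; see \cite{rog}, 3.4.) The operators $x\mapsto v_ix-\theta x$ on $TV^n$ have square zero. Letting $e_i$ act by them makes $TV^n$ a left $W^n$-module, on which $e_i-e_0$ acts as multiplication by $v_i$. Hence the natural ring homomorphism $TV^n\to W^n$ has the additive, degree preserving retraction $w\mapsto w\cdot1$. In $W^n$ we have
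\begin{equation}\label{inner}
xe_0=(-1)^{|x|}(e_0x+\theta x)\qquad(x\in TV^n),
\end{equation}
because the graded derivation $x\mapsto(-1)^{|x|}xe_0-e_0x$ sends $v_i$ to $-e_ie_0-e_0e_i=v_i^2$.

Let $\Delta$ act on $A\boxtimes W$ through $W$ only, and define
\[
\iota:QA\to A\boxtimes W,\qquad\iota(a\otimes x)=a\otimes x+da\otimes e_0x.
\]
This map is cosimplicial, since $\alpha e_0=e_0+v_{\alpha(0)}$. It is injective, since the retraction recovers the lowest nonzero component of an element from its image. The pairing
\[
(A\boxtimes W)\otimes(B\boxtimes W)\to(A\otimes B)\boxtimes W,\qquad(a\otimes w)\cdot(b\otimes w')=ab\otimes ww',
\]
is plainly cosimplicial, associative and unital. By \eqref{inner} and $e_0^2=0$,
\begin{align*}
\iota(a\otimes x)\cdot\iota(b\otimes y)
&=ab\otimes xy+(da)b\otimes e_0xy+a\,db\otimes xe_0y+da\,db\otimes e_0xe_0y\\
&=ab\otimes xy+d(ab)\otimes e_0xy\\
&\qquad+(-1)^{|x|}\bigl(a\,db\otimes\theta(x)y+da\,db\otimes e_0\theta(x)y\bigr)\\
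&=\iota\upsilon\bigl((a\otimes x)\otimes(b\otimes y)\bigr).
\end{align*}
As $\iota$ is injective, $\upsilon$ has the same three properties.
\end{proof}

It follows that if $A$ is a $DG$-ring with multiplication $m_A$, then $QA$ is a cosimplicial ring with multiplication $Q(m_A)\upsilon$. The functor $Q:DGR^*\to\ass^\Delta$ so obtained is the one denoted $\tilde Q$ in \cite{cc}. The image of $\theta$ vanishes in $\Lambda V$, so $\pe$ is a ring homomorphism for the product \eqref{prodK}.

We turn to the homotopical properties of $Q$. Recall that for $C\in\Ab^\Delta$ the {\it path object} $C^I$ consists in codimension $n$ of the functions $\phi:\Delta[1]_n\to C^n$, with $(\alpha\phi)(t)=\alpha(\phi(t\alpha))$. Evaluation at the two constant simplices gives maps $\epsilon_0,\epsilon_1:C^I\to C$.

\begin{lemm}\label{disks}
Let $C\in\Ab^\Delta$, let $M$ be an abelian group, and let $m\ge0$.

\noindent{\rm i)} The map $\epsilon_0:C^I\to C$ is a weak equivalence, and $\pi^*(F_0\otimes C)=0$.

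\noindent{\rm ii)} We have $\pi^*QD_mM=0$, and $QD_m$ is projective in $\Ab^\Delta$.
\end{lemm}

\begin{proof}
The chain complexes of the prisms $\Delta[k]\times\Delta[1]$, for varying $k$, form a resolution $L_*$ of $\Z$. It is projective, since $L_n$ is a sum of copies of $F_n$ indexed by $\Delta[1]_n$. We have $\hom(L_*,C)=(C^I,\partial)$, and $\epsilon_0$ is induced by the map of resolutions $F_*\to L_*$ which includes one end of each prism. So $\epsilon_0$ is a weak equivalence. As it is surjective, its kernel is acyclic. Now consider the cosimplicial map
\[
F_0\otimes C\to\ker\epsilon_0,\qquad e_i\otimes c\mapsto\bigl(t\mapsto t(i)c\bigr).
\]
It sends $\sum e_i\otimes c_i$ to the function whose values at the $n+1$ nonzero elements of $\Delta[1]_n$ are the sums $c_j+\dots+c_n$. Hence it is bijective, and i) is proved.

Since $F_0^n=\Z e_0\oplus V^n$ and $\alpha e_0=e_0+v_{\alpha(0)}$, the assignments
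\[
a\otimes x\mapsto e_0\otimes x\otimes a,\qquad da\otimes vx\mapsto v\otimes x\otimes a
\]
for $a\in M$, $v\in V^n$ and $x\in T^mV^n$ define a cosimplicial isomorphism $QD_mM\cong F_0\otimes T^mV\otimes M$. Thus $QD_mM$ is acyclic by i). In particular $NQD_m$ is an acyclic complex of free abelian groups. Its groups of cocycles are free, so it splits as a direct sum of complexes $D_k$. These are projective, because $\hom(D_k,A)=A^k$. Since $N$ is an equivalence, $QD_m$ is projective.
\end{proof}

\begin{propo}\label{qk}
The map $\pe:QA\to KA$ is a weak equivalence for every $A\in\cha$.
\end{propo}

\begin{proof}
Call $A$ good if the assertion holds for it. If two terms of a short exact sequence of complexes are good, so is the third, by the five lemma. The complex $M[0]$ is good because $\pe$ is then an isomorphism, and $D_mM$ is good because both sides are acyclic. The sequences
\[
0\to M[m+1]\to D_mM\to M[m]\to0
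\]
show by induction that every $M[m]$ is good. Hence so is every bounded complex. Finally, any $A$ is the increasing union of its bounded subcomplexes $A^0\to\dots\to A^m\to dA^m$, and $Q$, $K$ and $\pi^*$ commute with filtered colimits.
\end{proof}

\section{The Quillen equivalence}\label{secP}

\begin{defi}\label{model}
In $DGR^*$ and in $\ass^\Delta$, the {\it fibrations} are the surjective homomorphisms. The {\it cofibrations} are the maps with the left lifting property against all surjective weak equivalences.
\end{defi}

These are the model structures of \cite{cc}. The model category axioms are not used in the proofs that follow; we recall in Remark \ref{axioms} why they hold.

\begin{propo}\label{adjoint}
The functor $Q:DGR^*\to\ass^\Delta$ has a right adjoint $P$, which preserves fibrations and weak equivalences.
\end{propo}

\begin{proof}
We first treat the additive functor $Q:\cha\to\Ab^\Delta$. The maps $D_{m+1}\to D_m$ which are the identity in degree $m+1$ form an exact sequence
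\[
\dots\to D_2\to D_1\to D_0\to\Z[0]\to0,
\]
and $\hom(D_*,A)=A$ for every complex $A$. For $C\in\Ab^\Delta$ put
\begin{equation}\label{P}
PC=\hom(QD_*,C)\in\cha.
\end{equation}
A map $f:QA\to C$ determines a cochain map $A\to PC$, which sends $a:D_m\to A$ to $f\circ Qa$. The resulting natural map $\hom(QA,C)\to\hom(A,PC)$ is bijective for $A=D_m$. Both sides turn colimits in $A$ into limits, and every complex is the cokernel of a map between sums of complexes $D_m$. So it is bijective for all $A$, and $P$ is right adjoint to $Q$.

By Lemma \ref{disks} and the exactness of $Q$, the complex $QD_*$ is a projective resolution of $Q\Z[0]=\Z$. Hence $P$ preserves surjections, and by \eqref{ext} it preserves weak equivalences.

The passage to rings is a standard formal argument (cf.\ \cite{kel}). Let $R$ be a cosimplicial ring with multiplication $m_R$. For additive maps $f:QA\to R$ and $g:QB\to R$ put
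\[
f\cdot g=m_R(f\otimes g)\upsilon^{-1}:Q(A\otimes B)\to R.
\]
This is a natural pairing $\hom(A,PR)\times\hom(B,PR)\to\hom(A\otimes B,PR)$. By Proposition \ref{monoidal} it is associative, and the map $Q\Z[0]=\Z\to R$ is a unit for it. By Yoneda's lemma it comes from a unique $DG$-ring structure on $PR$, natural in $R$. If $A$ is a $DG$-ring, then $f:QA\to R$ is multiplicative exactly when $f\circ Q(m_A)=f\cdot f$, and this equation says that the adjoint $A\to PR$ is multiplicative. Likewise $f$ preserves the unit exactly when its adjoint does. Thus the adjunction restricts to ring homomorphisms.
\end{proof}

\begin{them}\label{main2}
The adjoint pair $Q:DGR^*\leftrightarrows\ass^\Delta:P$ is a Quillen equivalence {\rm(\cite{hov}, 1.3.12)}, and $\mathbb{L}Q\cong\mathbb{L}K$. More precisely:

\noindent{\rm i)} $Q$ preserves cofibrations, $P$ preserves fibrations, and both preserve weak equivalences.

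\noindent{\rm ii)} For every $DG$-ring $A$, cofibrant or not, and every cosimplicial ring $R$, a homomorphism $f:QA\to R$ is a weak equivalence if and only if its adjoint $g:A\to PR$ is.
\end{them}

\begin{proof}
By Proposition \ref{adjoint}, $P$ preserves fibrations and weak equivalences; by adjunction, $Q$ preserves cofibrations. By Proposition \ref{qk}, $\pe:Q\to K$ is a natural weak equivalence of ring valued functors. So $Q$ preserves weak equivalences, and $\mathbb{L}Q\cong\mathbb{L}K$. This proves i).

As both functors preserve weak equivalences, the adjunction passes to the localizations. There its left adjoint is an equivalence, by Theorem \ref{main1}. Hence the unit $\eta:A\to PQA$ and the counit $\varepsilon:QPR\to R$ become invertible in the homotopy categories. Since $H^*$ and $\pi^*$ factor through these categories, $\eta$ and $\varepsilon$ are weak equivalences. Now ii) follows from i) and the identities $f=\varepsilon\circ Qg$ and $g=Pf\circ\eta$.
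\end{proof}

\begin{rema}\label{axioms}
That Definition \ref{model} makes $DGR^*$ a model category is a theorem of Jardine \cite{jar}. For $\ass^\Delta$ it follows from Quillen's path object argument, in the form of \cite{ss0}, Lemma 2.3(2). That lemma concerns a monad which preserves filtered colimits, on a cofibrantly generated model category in which all objects are fibrant. If the algebras are small and have path objects, then they form a model category with the underlying fibrations and weak equivalences. Apply this to the tensor ring monad on $\Ab^\Delta\simeq\cha$, with the usual structure whose fibrations are the surjections. Every cosimplicial ring $R$ is small, since $\ass^\Delta$ is locally presentable. A path object for $R$ is $R\to R^I\to R\times R$, with the pointwise product on $R^I$. Indeed $(\epsilon_0,\epsilon_1)$ is surjective, and the inclusion of the constant functions is a section of $\epsilon_0$, hence a weak equivalence by Lemma \ref{disks} i).
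\end{rema}

\end{document}
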